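\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Finitely generated restricted Hausdorff spectra]{Finitely generated restricted Hausdorff spectra of $q$-adic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real number in $[0,1)$ is the Hausdorff dimension of a topologically finitely generated, just infinite, self-similar branch group of $q$-adic automorphisms, for every prime power $q$. This determines the finitely generated self-similar, weakly regular branch and self-similar branch Hausdorff spectra, and settles two of the four cases of a question of Fariña-Asategui.

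For the other two cases we show that, when $q$ is prime, the spectrum is a dense set of rational numbers. In particular, every topologically finitely generated, level-transitive, super strongly fractal closed group of $p$-adic automorphisms has rational Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

Following Abercrombie \cite{Abercrombie} and Barnea and Shalev \cite{BarneaShalev}, one measures the size of a closed subgroup of a profinite group by its Hausdorff dimension. Let $H\le\Sym(m)$ and let $W_H$ be its iterated permutational wreath product, acting on the $m$-adic tree. With respect to the level stabilizers, a closed subgroup $G\le W_H$ has dimension
$$\hdim_{W_H}(G)=\liminf_{n\to\infty}\frac{\log|G:\St_G(n)|}{\log|W_H:\St_{W_H}(n)|},$$
and the dimension is called \textit{strong} if the limit exists. When $m=q$ is a power of a prime $p$ and $H$ is generated by $\sigma:=(1\,2\,\dotsb\,q)$, the group $W_H$ is the group $\Gamma_q$ of \textit{$q$-adic automorphisms}. The dimensions of the closed subgroups with a given property $\mathcal P$ form the \textit{$\mathcal P$ Hausdorff spectrum}. We refer to Section~\ref{sec:background} for the remaining terminology.

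Two choices of $\mathcal P$ are by now well understood. The first is topological finite generation. Abért and Virág \cite{AbertVirag} proved by probabilistic methods that the finitely generated spectrum of $\Gamma_p$ is $[0,1]$, and Siegenthaler \cite{Siegenthaler} gave explicit examples of transcendental dimension. Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri \cite{FGU} have since realized every dimension explicitly, in $W_H$ for any transitive $H$.

The second is self-similarity. Grigorchuk \cite[Problem 7.1]{Grigorchuk} and \v{S}uni\'{c} \cite{Sunic} asked whether self-similar groups have rational dimension, as regular branch subgroups of $\Gamma_p$ do \cite{Bartholdi,Sunic}. Fariña-Asategui \cite{FA} answered this in the negative by computing four spectra of $\Gamma_q$. For $\Gamma_p$ they are $[0,1]$ for level-transitive super strongly fractal groups, $(0,1]$ for weakly regular branch groups, $\Z[1/p]\cap(0,1]$ for regular branch groups, and $[0,1]$ for self-similar branch groups. None of the groups used to realize these values is topologically finitely generated, and he asked what happens when the two conditions are combined.

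\begin{Question}[see {\cite[Question 3]{FA}}]
\label{q:fg}
Which parts of these four spectra of $\Gamma_q$ are realized by topologically finitely generated groups?
\end{Question}

It is shown in \cite[Theorem 1.2]{FA} that the value $1$ is lost, whereas the groups of \v{S}uni\'{c} \cite{Sunic} have dimensions arbitrarily close to $1$. Finite generation of regular branch groups of maximal and nearly maximal dimension is studied in \cite{Penland,PenlandSunic}. The dimension has also been computed for many particular families, always with a rational outcome; see for instance \cite{FAG,FZ,PR,RT}. As far as we know, not even one irrational value was known in Question~\ref{q:fg}. Our first result shows that, for self-similar branch groups, $1$ is the only value that is lost.

\begin{Theorem}
\label{thm:spectra}
Let $m\ge2$ and let $H\le\Sym(m)$ be a transitive $p$-group. For every $\gamma\in[0,1)$ there is a closed subgroup of $W_H$ of strong Hausdorff dimension $\gamma$ which is topologically finitely generated, self-similar, branch and just infinite, and which is weakly regular branch if $\gamma>0$. Moreover $W_H$, and in particular $\Gamma_q$, has the following spectra:
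\begin{enumerate}[\normalfont(i)]
\item finitely generated self-similar Hausdorff spectrum: $[0,1)$;
\item finitely generated weakly regular branch Hausdorff spectrum: $(0,1)$;
\item finitely generated self-similar branch Hausdorff spectrum: $[0,1)$.
\end{enumerate}
\end{Theorem}

The case $\gamma=0$ also strengthens the second main result of \cite{FA}, which provides zero-dimensional just infinite branch groups that are not self-similar.

The proof uses the iterated semidirect products $G_\cS$ of \cite{FA}, together with the idea from \cite[Section 6]{FA} of storing infinitely many generators in one directed automorphism $b$. The new difficulty is that the sections of $b$ must lie in the group that $b$ helps to generate. We choose $\cS$ so that each of its terms is generated by commutators coming from the preceding one. This allows us to place a finitely generated group between $G_\cS$ and $G_\cS\wr H$. Any group in that position is self-similar and has the same dimension as $G_\cS$.

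For super strongly fractal groups the effect of finite generation is very different: every irrational value is lost.

\begin{Theorem}
\label{thm:rational}
Let $G\le\Gamma_p$ be closed, topologically finitely generated, level-transitive and super strongly fractal. Then $\hdim_{\Gamma_p}(G)$ is rational. If it is positive, then:
\begin{enumerate}[\normalfont(i)]
\item $G/N$ is virtually nilpotent for every non-trivial closed normal subgroup $N$;
\item $G$ is weakly regular branch over a closed normal subgroup;
\item the sequence
$$s_n:=p\log_p|\St_G(n-1):\St_G(n)|-\log_p|\St_G(n):\St_G(n+1)|$$
is eventually periodic.
\end{enumerate}
\end{Theorem}

The sequence $\{s_n\}_{n\ge1}$ is the series of obstructions of Petschick and Rajeev \cite{PR}. Theorem~\ref{thm:rational} applies to the closure of any finitely generated, level-transitive, super strongly fractal subgroup of $\Gamma_p$, so the rationality question has a positive answer for all such groups. Parts (i) and (ii) should be compared with \cite[Theorem C]{FAAV}, where the conclusions, for arbitrary level-transitive self-similar groups of positive dimension, are weak branchness and full dimension of the non-trivial normal subgroups. To deduce (iii) we turn the level stabilizers into an orbit of a non-linear operator on $p$-adic lattices, and we prove a periodicity theorem for such operators.

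Lastly, a periodic variant of our construction shows that the two remaining spectra have no gaps.

\begin{Theorem}
\label{thm:dense}
The closed subgroups of $\Gamma_p$ which are just infinite, super strongly fractal, regular branch and topologically generated by a finite automaton have a set of dimensions which is dense in $[0,1]$. Consequently:
\begin{enumerate}[\normalfont(i)]
\item the finitely generated, super strongly fractal and level-transitive Hausdorff spectrum of $\Gamma_p$ is a dense subset of $\Q\cap[0,1)$;
\item the finitely generated regular branch Hausdorff spectrum of $\Gamma_p$ is a dense subset of $\Z[1/p]\cap(0,1)$.
\end{enumerate}
\end{Theorem}

We do not know whether these two inclusions are equalities, or whether Theorem~\ref{thm:rational} holds in $\Gamma_q$ when $q$ is not prime.

\subsection*{\textit{\textmd{Organization}}}
Section~\ref{sec:background} collects definitions and elementary facts. Theorem~\ref{thm:spectra} is proved in Section~\ref{sec:construction}. The first two parts of Theorem~\ref{thm:rational} are proved in Section~\ref{sec:structure} and the rest in Section~\ref{sec:rational}. Section~\ref{sec:dense} contains the proof of Theorem~\ref{thm:dense}.

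\subsection*{\textit{\textmd{Notation}}}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Throughout, $H$ is a transitive $p$-group of permutations of $X:=\{1,\dotsc,m\}$, with $m\ge 2$ and $|H|=p^e$. We fix a central element $z\in H$ of order $p$. By transitivity $z$ has no fixed points and $m$ is a power of $p$. Hence $a^m=1$ for all $a\in H$.

\section{Background}
\label{sec:background}

\subsection{Automorphisms of the $m$-adic tree}
The vertices of the $m$-adic tree are the finite words over $X$, and $X^n$ is its $n$th level. The \textit{section} $g|_v$ of an automorphism $g$ is defined by $(vw)g=(vg)(w\,g|_v)$, and the \textit{label} of $g$ at $v$ is the permutation of $X$ induced by $g|_v$. The pro-$p$ group $W_H$ consists of the automorphisms with all labels in $H$. An automorphism is \textit{finitary} if almost all its labels are trivial. The finitary automorphisms form a locally finite group.

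We write $v*g$ for the automorphism which fixes $v$, has section $g$ at $v$, and acts trivially outside the subtree rooted at $v$. Thus
\begin{equation}
\label{eq:conj}
(v*g)^h=(vh)*g^{h|_v}.
\end{equation}
For a group $A$ we set $X^j*A:=\prod_{v\in X^j}v*A$.

\subsection{Subgroups of $W_H$}
Let $G\le W_H$. We denote vertex and level stabilizers by $\st_G(v)$ and $\St_G(n)$. The map $\psi_v:g\mapsto g|_v$ is a homomorphism on $\st_G(v)$, and $\psi:=(\psi_x)_{x\in X}$ is injective on $\St_G(1)$. The group $G$ is \textit{self-similar} if it contains all sections of its elements. A self-similar group is \textit{fractal} if $\psi_v(\st_G(v))=G$ for all $v$, and \textit{super strongly fractal} if $\psi_v(\St_G(n))=G$ for all $n$ and all $v\in X^n$.

The elements of $G$ of the form $v*g$ make up $\rist_G(v)$, and $\Rist_G(n)$ is the product of these subgroups over $v\in X^n$. A level-transitive group is \textit{branch} if every $\Rist_G(n)$ has finite index. A group $K$ is \textit{branching} if $X*K\le K$. As in \cite{FA}, a self-similar level-transitive group is \textit{weakly regular branch} if it has a non-trivial branching subgroup, not necessarily normal, and \textit{regular branch} if it has one of finite index. An infinite group is \textit{just infinite} if its non-trivial normal subgroups have finite index; for profinite groups only closed subgroups are considered.

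\begin{lemma}[see {\cite[Lemma 4]{GU}}]
\label{lem:rist}
Every non-trivial normal subgroup of a level-transitive group $G$ contains $\Rist_G(c)'$ for some $c$.
\end{lemma}

\subsection{Layers and Hausdorff dimension}
Let $V_n\cong H^{X^n}$ be the group of elements of $W_H$ whose labels are trivial outside level $n$. The group $V_0\dotsb V_{n-1}$ acts on $V_n$ by permuting coordinates. The \textit{density} of a subgroup $S\le V_n$ is
$$\delta(S):=\frac{\log|S|}{\log|V_n|}\in\frac{1}{em^n}\Z.$$
Note that $\delta(X^j*S)=\delta(S)$. The \textit{$n$th layer} $L_n(G)\le V_n$ of $G$ is the image of $\St_G(n)$ under the homomorphism recording the labels at level $n$. We have
$$\log|G:\St_G(n)|=\sum_{i<n}\delta(L_i(G))\log|V_i|.$$
Hence a closed group with $\delta(L_n(G))\to\gamma$ has strong dimension $\gamma$. If $G$ is self-similar, then $L_{n+1}(G)\le X*L_n(G)$, so the densities of the layers decrease to the dimension. For a closed level-transitive self-similar $G\le\Gamma_p$ this is the formula
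\begin{equation}
\label{eq:formula}
\hdim_{\Gamma_p}(G)=1-\sum_{n\ge1}\frac{s_n}{p^n}
\end{equation}
of \cite{FA}. We also recall the two restrictions found in \cite[Theorem 1.2 and Proposition 5.3]{FA}, the first in a quantitative form.

\begin{lemma}
\label{lem:ends}
Let $G\le W_H$ be closed and self-similar. If $G$ is topologically generated by $d$ elements, then $\hdim_{W_H}(G)\le1-1/(em^d)$. If $G$ has a non-trivial branching subgroup $K$, then $\hdim_{W_H}(G)>0$.
\end{lemma}
\begin{proof}
Summing an epimorphism $H\to\Z/p\Z$ over the labels at each of the levels $0,\dotsc,d$ maps $W_H/\St_{W_H}(d+1)$ onto $(\Z/p\Z)^{d+1}$. So $L_n(G)\ne V_n$ for some $n\le d$, which gives the first claim. For the second, choose $n$ with $L_n(K)\ne1$ and note that $L_{n+j}(G)\ge X^j*L_n(K)$ for all $j$.
\end{proof}

\section{Finitely generated self-similar groups of prescribed dimension}
\label{sec:construction}

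\subsection{Commutators in a layer}
For $l,n\ge0$ let $D_n^l\le V_n$ consist of the elements whose label at $v\in X^n$ depends only on the first $\max\{n-l,0\}$ letters of $v$. It is normalized by $V_0\dotsb V_{n-1}$ and contains the diagonal subgroup $\Delta_n:=D_n^n$. For $n\ge l$ we have $\delta(D_n^l)=m^{-l}$ and $X*D_n^l=D_{n+1}^l$. We put
$$K_k^l:=D_l^lD_{l+1}^l\dotsb D_{k-1}^l.$$
We shall often use that $\Delta_0\dotsb\Delta_{j-1}$ is transitive on $X^j$ and has trivial sections at that level.

The next lemma says that taking commutators with $K_k^l$ costs little density, and that it produces the next subgroup $D_k^l$.

\begin{lemma}
\label{lem:comm}
Let $l\ge1$ and $B\le V_k$.
\begin{enumerate}[\normalfont(i)]
\item We have $\delta([B,K_k^l])\ge\delta(B)-p^{-\lfloor k/(l+1)\rfloor}$.
\item If $k\ge2l$ and $\psi_u(B)\ge D_{2l}^{l-1}$ for all $u\in X^{k-2l}$, then $[B,K_k^l]\ge D_k^l$.
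\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $s:=\lfloor k/(l+1)\rfloor$ and let $Y\subseteq X$ be a set of representatives of the $\langle z\rangle$-orbits. Let $r$ act on words $x_1x_2\dotsb$ as follows: for $1\le i\le s$, it applies $z$ to the letter $x_{i(l+1)}$ if and only if $x_{l+1},x_{2(l+1)},\dotsc,x_{(i-1)(l+1)}$ all lie in $Y$. The labels of $r$ at level $i(l+1)-1$ depend only on the first $(i-1)(l+1)$ letters, so $r\in K_k^l$. On the $s$ chosen letters $r$ acts as an adding machine, so all its cycles on $X^k$ have length $p^s$. Hence $\delta(C_{V_k}(r))=p^{-s}$. There are $|B:C_B(r)|$ distinct commutators $[f,r]$ with $f\in B$, and (i) follows.

(ii) For $u\in X^{k-2l}$ we have $u*\Delta_l\le D_{k-l}^l\le K_k^l$. So $[B,K_k^l]$ contains $u*[D_{2l}^{l-1},\Delta_l]$, and it suffices to prove that $[D_{2l}^{l-1},\Delta_l]\ge D_{2l}^l$. Fix $w\in X^l$ and $a\in H$. For $x\in X$, let $f_x\in D_{2l}^{l-1}$ have label $a$ at the vertices of level $2l$ starting with $wx$, and trivial labels elsewhere. The $f_x$ commute and are permuted transitively by $\Delta_l$. Since $a^m=1$, the group $[D_{2l}^{l-1},\Delta_l]$ contains
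$$\prod_{x\in X}f_1^{-1}f_x=\prod_{x\in X}f_x.$$
As $w$ and $a$ vary, these elements generate $D_{2l}^l$.
\end{proof}

\subsection{The defining sequence}
Given subgroups $S_n\le V_n$ for $n\ge0$, write $\cS:=\{S_n\}_{n\ge0}$ and $A_n:=\langle S_0,\dotsc,S_n\rangle$. We call $\cS$ \textit{admissible} if $S_0=V_0$ and, for all $n\ge1$, the group $A_{n-1}$ normalizes $S_n$ and
$$\Delta_n\le S_n\le X*S_{n-1}.$$
As in \cite[Section 4]{FA}, let $G_\cS$ be the closure of $\bigcup_nA_n$. Since $A_n=S_n\rtimes A_{n-1}$, the layers of $G_\cS$ are the groups $S_n$.

Set $k(n):=\lfloor n/4\rfloor$ and $j(n):=n-k(n)$. A subgroup of $V_n$ is \textit{split} if it equals $X^{j(n)}*B$ for some $B\le V_{k(n)}$. Suppose that $S_0,\dotsc,S_{n-1}$ satisfy the admissibility conditions and that $S_{n-1}$ is split. As $j(n)\le j(n-1)+1$ and $A_{n-1}$ contains $\Delta_0\dotsb\Delta_{j(n)-1}$, we may write
$$X*S_{n-1}=X^{j(n)}*B_n\quad\text{and}\quad\Rist_{A_{n-1}}(j(n))=X^{j(n)}*P_n.$$
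Both groups are normalized by $A_{n-1}$. Therefore
$$C_n:=[X*S_{n-1},\Rist_{A_{n-1}}(j(n))]=X^{j(n)}*[B_n,P_n]$$
is a split subgroup of $X*S_{n-1}$ normalized by $A_{n-1}$.

\begin{proposition}
\label{prop:sequence}
For every $\gamma\in[0,1)$ there is an admissible sequence $\cS$ with $\delta(S_n)\to\gamma$ such that, for all large $n$, the group $S_{n-1}$ is split and $S_n\le C_n$. If $\gamma>0$, it can be chosen so that $D_n^l\le S_n$ for some $l$ and all $n$.
\end{proposition}
\begin{proof}
We begin with two observations.

First, suppose that a finite $p$-group $\Pi$ acts on a finite $p$-group $C$ and preserves $D\le C$. Refining $D\rtimes\Pi\le C\rtimes\Pi$ and intersecting with $C$ gives a chain of $\Pi$-invariant subgroups from $D$ to $C$ with all indices equal to $p$. By \eqref{eq:conj}, a group $X^{j(n)}*B$ is normalized by $A_{n-1}$ exactly when $B$ is normalized by the $p$-group generated by the sections of $A_{n-1}$ at level $j(n)$. So two nested split $A_{n-1}$-invariant subgroups of $V_n$ are joined by a chain of such subgroups whose densities increase in steps of $1/(em^{k(n)})$.

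Second, suppose that $S_{n-1}$ is split and that $D_i^l\le S_i$ for all $i<n$. Then $K_{k(n)}^l\le P_n$, so Lemma~\ref{lem:comm}(i) gives
\begin{equation}
\label{eq:loss}
\delta(C_n)\ge\delta(S_{n-1})-\varepsilon_l(n),\quad\text{where }\varepsilon_l(n):=p^{-\lfloor k(n)/(l+1)\rfloor}.
\end{equation}
Note that $\sum_n\varepsilon_l(n)<\infty$. Suppose in addition that $k(n)\ge2l$ and that some group $T$ satisfies
\begin{equation}
\label{eq:T}
D_{2l}^{l-1}\le T\le V_{2l},\qquad S_{n-1}\le X^{n-1-2l}*T,\qquad\delta(S_{n-1})>\delta(T)-\frac1{em^{2l}}.
\end{equation}
The subgroups $\psi_u(X*S_{n-1})\le T$ with $u\in X^{n-2l}$ coincide, by invariance under the diagonal subgroups. The last inequality forces them to equal $T$. Hence $D_n^l\le C_n$ by Lemma~\ref{lem:comm}(ii).

Now let $\gamma>0$. Choose $l$ with $m^{1-l}\le\gamma$. By the first observation there is a subgroup $T$, normalized by $V_0\dotsb V_{2l-1}$, such that
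\begin{equation}
\label{eq:start}
D_{2l}^{l-1}\le T\le V_{2l}\quad\text{and}\quad\gamma<\delta(T)\le\gamma+\frac1{em^{2l}}.
\end{equation}
Put $\eta_n:=\sum_{i>n}\varepsilon_l(i)$ and choose $n_0$ with $k(n_0-1)\ge2l$ and $\gamma+\eta_{n_0-1}\le\delta(T)$. Set $S_n:=V_n$ for $n<2l$ and $S_n:=X^{n-2l}*T$ for $2l\le n<n_0$.

Let $n\ge n_0$. Assume inductively that $S_{n-1}$ is split, that $D_i^l\le S_i$ for $i<n$, and that $\delta(S_{n-1})\ge\gamma+\eta_{n-1}$. Then \eqref{eq:T} holds, so $D_n^l\le C_n$. Also $\delta(D_n^l)<\gamma+\eta_n\le\delta(C_n)$ by \eqref{eq:loss}. We can therefore choose a split $A_{n-1}$-invariant subgroup $S_n$ with
$$D_n^l\le S_n\le C_n\quad\text{and}\quad\gamma+\eta_n\le\delta(S_n)<\gamma+\eta_n+\frac1{em^{k(n)}}.$$
This completes the induction, and $\delta(S_n)\to\gamma$.

For $\gamma=0$ we let $l$ grow. Choose $n_1<n_2<\dotsb$ such that $k(n_l-1)\ge2l$ and $\sum_{i\ge n_l}\varepsilon_l(i)<1/(em^{2l})$. Set $S_n:=V_n=D_n^0$ for $n<n_1$, and for $l\ge1$ set
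$$S_n:=\begin{cases}C_n&\text{if }n_l\le n<n_{l+1}-1,\\ D_n^l&\text{if }n=n_{l+1}-1.\end{cases}$$
Thus $S_{n_l-1}=X^{n_l-1-2l}*T$ with $T:=D_{2l}^{l-1}$. By \eqref{eq:loss} and induction, \eqref{eq:T} holds with this $T$ whenever $n_l\le n<n_{l+1}$, and so $D_n^l\le S_n\le C_n$ for these $n$. Hence the sequence is admissible, and $\delta(S_n)\le m^{1-l}$ for $n\ge n_l$.
\end{proof}

\subsection{A criterion for just infiniteness}
Let $\xi$ be the ray $111\dotsb$. We call an automorphism \textit{directed} if it fixes $\xi$ and its sections at all vertices outside $\xi$ are finitary. The following proof uses the germ cocycle, a standard tool for such automorphisms; compare \cite{JNS}.

\begin{lemma}
\label{lem:ji}
Let $G^\circ\le W_H$ be generated by finitely many finitary automorphisms and a finite abelian group $\mathfrak B$ of directed automorphisms. Assume that $G^\circ$ contains every $\Delta_n$ and that, for each $c$, it contains $X^c*\Delta_{n-c}$ for all large $n$. Then $G^\circ$ and its closure are branch and just infinite.
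\end{lemma}
\begin{proof}
The group $G^\circ$ is level-transitive. Given $c$, choose $i\ge c$ such that $G^\circ$ contains $X^c*\Delta_{i-c}$. The element $d\in\Delta_i$ with label $z$ lies in $\Rist_{G^\circ}(c)$ and moves every $u\in X^{i+1}$. Choose $c'>i$ such that $u*\Delta_{n-i-1}\le G^\circ$ for all these $u$ and all $n\ge c'$. For $f\in u*\Delta_{n-i-1}$, the commutator $[f,d]\in V_n$ agrees with $f^{-1}$ below $u$. So for $n\ge c'$, every element of $H$ occurs as the label of an element of $\Rist_{G^\circ}(c)'\cap V_n$ at any given vertex of level $n$. In particular $\Rist_{G^\circ}(c)'\ne1$.

Let $\Omega$ be the set of rays with almost all letters equal to $1$; it is $G^\circ$-invariant. Let $N\ne1$ be normal in $G^\circ$. Take $c$ as in Lemma~\ref{lem:rist} and $c'$ as above, and replace $N$ by $\St_N(c')$. By a \textit{cell} we mean the set of rays in $\Omega$ through a vertex of level $c'$. An element of $V_n$ changes only the $(n+1)$st letter of a ray. Hence the finitary elements of $N$ are transitive on each cell, and those of $G^\circ$ are transitive on $\Omega$.

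Let $\overline{\mathfrak B}$ be the quotient of $\mathfrak B$ by its subgroup of finitary elements, written additively. For $g\in G^\circ$ and $\omega\in\Omega$ there is $b\in\mathfrak B$ such that $g|_{\omega_1\dotsb\omega_n}=b|_{1^n}$ for all large $n$, and the image $\mu_g(\omega)$ of $b$ in $\overline{\mathfrak B}$ is well defined. Moreover $\mu_g$ has finite support, and at all large levels the sections of $g$ are trivial away from the rays in this support. Indeed, these statements hold for the generators and pass to products, with
$$\mu_{gh}(\omega)=\mu_g(\omega)+\mu_h(\omega g).$$
In particular $g$ is finitary if and only if $\mu_g=0$. Summing $\mu_g$ over each cell defines a homomorphism from $\St_{G^\circ}(c')$ to a finite group. Its kernel $J$ has finite index in $G^\circ$, so it is finitely generated.

We claim that $gN$ contains a finitary element for every $g\in J$. If $\mu_g\ne0$, its support contains two distinct rays $\omega,\omega'$ in the same cell. Put $a:=\mu_g(\omega)$. Conjugating an element of $\mathfrak B$ by a finitary element, we find $y\in G^\circ$ fixing $\omega g$ with $\mu_y=-a\mathbf 1_{\omega g}$. Then $\omega g$ and $\omega'gy$ lie in the same cell, so some finitary $x\in N$ maps the first to the second. The element $h:=y(y^{-1})^x$ lies in $N$ and satisfies $\mu_h=-a\mathbf 1_{\omega g}+a\mathbf 1_{\omega'g}$. Thus
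$$\mu_{gh}=\mu_g-a\mathbf 1_\omega+a\mathbf 1_{\omega'}.$$
So $gh\in J$ and $\mu_{gh}$ has smaller support than $\mu_g$. The claim follows by induction.

Hence $JN/N$ is both finitely generated and locally finite, and $N$ has finite index. So $G^\circ$ is just infinite. In particular every $\Rist_{G^\circ}(c)'$ has finite index in $G^\circ$, and its closure is open in $\overline{G^\circ}$. Thus both groups are branch, and $\overline{G^\circ}$ is just infinite by Lemma~\ref{lem:rist}.
\end{proof}

\subsection{The finitely generated spectra}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Let $\cS$ be given by Proposition~\ref{prop:sequence}. Choose $n_0$ such that, for all $n\ge n_0$, the group $S_{n-1}$ is split, $S_n\le C_n$ and $m^{k(n)-3}\ge e$.

For $n\ge n_0$ fix a generating set $F_n$ of $B_n\le V_{k(n)}$ with at most $\log_p|B_n|\le em^{k(n)}$ elements. To each $f\in F_n$ we assign a vertex
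$$u_{n,f}:=1^{k(n)}\,2\,y_n\,w_{n,f}\in X^{j(n)},$$
where $y_n\in X^2$ encodes the residue of $n$ modulo $4$, and the words $w_{n,f}$ are distinct for distinct $f\in F_n$. This is possible because $w_{n,f}$ has length $j(n)-k(n)-3\ge2k(n)-3$. None of these vertices is a prefix of another. Therefore
$$b:=\prod_{n\ge n_0}\prod_{f\in F_n}u_{n,f}*f$$
has finite order, fixes each $u_{n,f}$, and has section $f$ there. Only finitely many factors lie below each vertex $1^k2$, so $b$ is directed. We define
$$G^\circ:=\langle A_{n_0-1},b\rangle\quad\text{and}\quad G:=\overline{G^\circ}.$$

We prove by induction that $A_n\le G^\circ$. Let $n\ge n_0$ and assume that $A_{n-1}\le G^\circ$. The group $Z:=\{g\mid v*g\in G^\circ\}$ does not depend on $v\in X^{j(n)}$, as $G^\circ$ contains $\Delta_0\dotsb\Delta_{j(n)-1}$. It contains $P_n$. It is also normalized by every $f\in F_n$, because $(u_{n,f}*g)^b=u_{n,f}*g^f$. Hence $Z\ge[B_n,P_n]$, and $S_n\le C_n\le G^\circ$.

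Thus $G_\cS\le G$. On the other hand, $S_n$ and the factors $u_{n,f}*f$ of $b$ lie in $X*S_{n-1}$ for $n\ge1$. We obtain
$$G_\cS\le G\le(X*G_\cS)\rtimes V_0.$$
So the first-level sections of elements of $G$ lie in $G_\cS\le G$, and $G$ is self-similar. Moreover $S_n\le L_n(G)\le X*S_{n-1}$, so $G$ has strong dimension $\gamma$.

For $n\ge n_0$ the group $S_n$ is split and contains $\Delta_n$, so it contains $X^{j(n)}*\Delta_{k(n)}$. Since $j(n)\to\infty$, Lemma~\ref{lem:ji} applies with $\mathfrak B=\langle b\rangle$, and $G$ is branch and just infinite. If $\gamma>0$, then $G$ contains the non-trivial branching group $\langle D_n^l\mid n\ge l\rangle$. Together with Lemma~\ref{lem:ends}, this gives the three spectra.
\end{proof}

\section{The structure of super strongly fractal groups}
\label{sec:structure}

In this section $G\le\Gamma_p$ satisfies the assumptions of Theorem~\ref{thm:rational} and has dimension $\gamma>0$. All normal subgroups are taken to be closed, and commutator subgroups are understood topologically.

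\subsection{Projections of normal subgroups}
For $N\trianglelefteq G$ and $v\in X^j$ put $N^{[j]}:=\psi_v(\st_N(v))$. As $G$ is fractal and level-transitive, this is a normal subgroup of $G$ which does not depend on $v$. We have
$$G^{[j]}=G,\qquad(N^{[i]})^{[j]}=N^{[i+j]},\qquad[M,N]^{[j]}\ge[M^{[j]},N^{[j]}].$$
The count at the start of the next proof is a one-layer version of an argument in \cite[Section 5]{FAAV}, which goes back to \cite{AbertVirag}.

\begin{lemma}
\label{lem:onto}
If $1\ne N\trianglelefteq G$, then $N^{[j]}=G$ for all large $j$. In particular, two non-trivial normal subgroups of $G$ never commute.
\end{lemma}
\begin{proof}
Let $g\in N$ move a vertex $v\in X^n$. For $i\ge n$ we have $L_i(G)\le X^n*L_{i-n}(G)$. The elements of $L_i(G)$ supported below $v$ form the kernel of the projection to the other $p^n-1$ factors. This kernel has density at least
$$\delta(L_i(G))-(1-p^{-n})\,\delta(L_{i-n}(G)),$$
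which tends to $\gamma p^{-n}>0$. So there is $i_0$ such that, for each $i\ge i_0$, some $f\in\St_G(i)$ has non-trivial labels at level $i$, all of them below $v$. Then $[f,g]\in\St_N(i)$ has a non-trivial label at level $i$. As $p$ is prime, $N^{[i]}$ is transitive on $X$ for all $i\ge i_0$. Hence $M:=N^{[i_0]}$ is level-transitive.

Since $G$ is topologically finitely generated, its Frattini subgroup $\Phi(G)$ contains some $\St_G(j)$. Let $w\in X^j$. Then $G=\st_G(w)M$, so $\psi_w$ induces a continuous epimorphism
$$G\to G/M\cong\st_G(w)/\st_M(w)\to G/M^{[j]}.$$
By super strong fractality, its restriction to $\St_G(j)\le\Phi(G)$ is already surjective. Thus $G/M^{[j]}$ equals its own Frattini subgroup and is trivial. So $N^{[i]}=G$ for all $i\ge i_0+j$.

Finally, if two non-trivial normal subgroups commuted, then projecting to a large level would show that $G$ is abelian. It would then act regularly on each level and have dimension zero.
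\end{proof}

Part (i) now follows from a standard commutator argument for subdirect products; compare \cite{BHMS}.

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(i)}]
Choose $j\ge 1$ with $N^{[j]}=G$. Then $\psi_v(\St_N(j))$ is open in $G$ for each $v\in X^j$, so
$$Y:=\{g\in\St_G(j)\mid g|_v\in\psi_v(\St_N(j))\text{ for all }v\in X^j\}$$
is open in $G$. Each of the $p^j$ normal subgroups $Y_v:=Y\cap\ker\psi_v$ of $Y$ maps onto $Y/\St_N(j)$. Their iterated commutator lies in $\bigcap_vY_v=1$. So $Y/\St_N(j)$ is nilpotent, and $G/N$ is virtually nilpotent.
\end{proof}

\subsection{A normal branching subgroup}
For $v\in X^n$ put $R_n:=\{g\mid v*g\in G\}$. By \eqref{eq:conj} this is a normal subgroup of $G$ independent of $v$, and $R_{n+1}\le R_n$ by self-similarity. For $v\in X^k$ we have $v*g\in R_n$ if and only if $g\in R_{n+k}$. Therefore
$$K:=\bigcap_{n\ge1}R_n$$
is a closed normal branching subgroup, and we must show that it is non-trivial. Taking commutators of $\rist_G(v)$ with $\st_N(v)$ gives
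\begin{equation}
\label{eq:push}
X^k*[R_k,N^{[k]}]\le N\quad\text{for all }N\trianglelefteq G\text{ and }k\ge1.
\end{equation}

\begin{lemma}
\label{lem:wb}
We have $R_n\ne1$ for all $n\ge1$.
\end{lemma}
\begin{proof}
For $x\in X$ let $Y_x$ be the kernel of $\psi_x$ on $\St_G(1)$. Suppose that $Y_y\le Y_x$ for some $x\ne y$. An element of $G$ taking $y$ to $x$ induces a $p$-cycle on $X$. Conjugating by its powers shows that all the kernels are equal, and hence trivial. Then $\psi_v:\St_G(n)\to G$ is an isomorphism for all $n$ and $v\in X^n$. Applying this to $v$, to $x$ and to $vx$, we see that $\psi_v$ maps $\St_G(n+1)$ onto $\St_G(1)$. So every layer has order $p$, contradicting $\gamma>0$.

Thus, for fixed $x$, the normal subgroups $\psi_x(Y_y)$ of $G$ with $y\ne x$ are non-trivial. By Lemma~\ref{lem:onto} so is their iterated commutator. It lies in $\psi_x(\bigcap_{y\ne x}Y_y)=R_1$, so $R_1\ne1$.

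If $R_n\ne1$, then $R_n^{[1]}\ne1$ by Lemma~\ref{lem:onto}. So \eqref{eq:push} gives $R_{n+1}\ge[R_1,R_n^{[1]}]\ne1$.
\end{proof}

To pass to the intersection we follow a derived series. Its terms descend the chain $\{R_n\}$ exponentially fast, while the level at which they project onto $G$ grows only linearly.

\begin{proof}[Proof of Theorem~\ref{thm:rational}\textup{(ii)}]
Choose $j\ge1$ with $R_1^{[j]}=G$. By \eqref{eq:push} with $N=R_1$ we have
\begin{equation}
\label{eq:central}
[R_k,G]\le R_{k+1}\quad\text{for all }k\ge j.
\end{equation}
Let $N_0:=R_j$ and $N_{i+1}:=N_i'$. These groups are non-trivial by Lemmas~\ref{lem:onto} and~\ref{lem:wb}. As $N_i$ lies in the $2^i$th term of the lower central series of $R_j$, we get from \eqref{eq:central} that
$$N_i\le[R_{j+2^i-2},G]\quad\text{for all }i\ge1.$$
Choose $a,c\ge1$ with $N_0^{[a]}=G$ and $(G')^{[c]}=G$. If $N_i^{[k]}=G$, then $N_{i+1}^{[k]}\ge G'$ and so $N_{i+1}^{[k+c]}=G$. Hence $N_i^{[a+ic]}=G$ for all $i$.

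Take $i\ge1$ so large that $k:=a+ic\le j+2^i-2$. Then $N_i\le[R_k,G]=[R_k,N_i^{[k]}]$, and \eqref{eq:push} yields $X^k*N_i\le N_i$. Iterating, $N_i\le R_{kn}$ for all $n$. So $K\ge N_i\ne1$.
\end{proof}

\section{Rationality of the Hausdorff dimension}
\label{sec:rational}

\subsection{Operators on $p$-adic lattices}
Let $\cV$ be a finite-dimensional $\Q_p$-vector space. A \textit{lattice} is a compact open $\Z_p$-submodule of $\cV$. A \textit{lattice operator} is a map of the form
$$F(\Lambda)=\pi(\cW\cap\Lambda^r),$$
where $r\ge1$, $\cW$ is a subspace of $\cV^r$, and $\pi:\cW\to\cV$ is linear and surjective. Such a map takes lattices to lattices, preserves inclusions, and commutes with multiplication by powers of $p$. Lattice operators are closed under multiplication by powers of $p$. They are also closed under composition: if $F'$ is given by $(r',\cW',\pi')$, then $\Lambda\mapsto F(F'(\Lambda))$ is given by the preimage of $\cW$ in $(\cW')^r\le\cV^{rr'}$.

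By a \textit{dilation} we mean a diagonalizable automorphism of $\cV$ whose eigenvalues are integral powers of $p$. The following result is modelled on Kohlberg's theorem on invariant half-lines of non-expansive piecewise linear maps \cite{Kohlberg}, which is not used in the proof.

\begin{proposition}
\label{prop:lattice}
Let $F$ be a lattice operator and $\Lambda$ a lattice. There are $\ell\ge1$ and a dilation $t$ such that $F^{n+\ell}(\Lambda)=tF^n(\Lambda)$ for all large $n$.
\end{proposition}

Suppose that $d:=\dim\cV\ge1$. Let $a_n$ be the least integer with $F^n(\Lambda)\subseteq p^{-a_n}\Lambda$. This sequence is subadditive and bounded below by a linear function, so
$$\lambda(F):=\lim_{n\to\infty}\frac{a_n}n=\inf_{n\ge1}\frac{a_n}n$$
is a real number. It does not depend on $\Lambda$, and $\lambda(p^aF^b)=b\lambda(F)-a$.

\begin{lemma}
\label{lem:gap}
If $\lambda(F)<1/d$, then $F(M)\subseteq M$ for some lattice $M$.
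\end{lemma}
\begin{proof}
Put $M_0:=\Lambda$ and $M_{n+1}:=\Lambda+F(M_n)$. This sequence is increasing, and we are done if two consecutive terms agree. Otherwise $|M_n:\Lambda|\ge p^n$ for all $n$.

Choose positive integers $a,b$ with $\lambda(F)<a/b<1/d$. After multiplying both by a large integer, we have $F^b(\Lambda)\subseteq p^{-a}\Lambda$. Define an increasing sequence of lattices by
$$M_n':=\bigcap_{i=0}^{b-1}p^{-\lceil(n-i)a/b\rceil-c}F^i(\Lambda),$$
with $c$ so large that $\Lambda\subseteq M_0'$. The operator $F$ maps the $i$th term of $M_n'$ onto the $(i+1)$st term of $M_{n+1}'$ if $i<b-1$, and into its $0$th term if $i=b-1$. So $F(M_n')\subseteq M_{n+1}'$. By induction $M_n\subseteq M_n'\subseteq p^{-\lceil na/b\rceil-c}\Lambda$. Hence $n\le d(\lceil na/b\rceil+c)$ for all $n$, contradicting $a/b<1/d$.
\end{proof}

\begin{lemma}
\label{lem:laurent}
Let $A$ be a matrix and $y$ a column vector over $\Q_p[x,x^{-1}]$. For large $k$ the rank $\rho$ of $A(p^k)$ is constant, and the least valuation of its $\rho\times\rho$ minors is an affine function of $k$. Whether $y(p^k)$ lies in the $\Z_p$-span of the columns of $A(p^k)$ is also independent of $k$ for large $k$.
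\end{lemma}
\begin{proof}
For a non-zero Laurent polynomial $f$ and large $k$, the valuation of $f(p^k)$ is that of its term of lowest degree, so it is affine in $k$. A minimum of finitely many affine functions is eventually affine. This proves the first statement. The vector $y(p^k)$ lies in the span if and only if appending it to $A(p^k)$ changes neither the rank nor the least valuation of the $\rho\times\rho$ minors. So the second statement follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
We use induction on $d=\dim\cV$, the case $d=0$ being trivial. We first find one lattice $\Lambda_*$, an integer $\ell\ge 1$ and a dilation $t$ such that
\begin{equation}
\label{eq:ray}
F^{\ell k}(\Lambda_*)=t^k\Lambda_*\quad\text{for all }k\ge0.
\end{equation}
For this purpose we may replace $F$ by $p^aF^b$. There are integers $a$ and $b\ge1$ with $0\le b\lambda(F)-a<1/d$, so we may assume that $0\le\lambda(F)<1/d$. Let $M$ be given by Lemma~\ref{lem:gap}. The lattices $M_n:=F^n(M)$ decrease to a compact submodule $C$. If $C=0$, then $M_n\subseteq pM$ for some $n$ and $\lambda(F)<0$. Hence $C\ne0$. By compactness $\pi(\cW\cap C^r)=C$. So the subspace $\cV_0:=\Q_pC$ satisfies $\pi(\cW\cap\cV_0^r)=\cV_0$.

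Write $\cV=\cV_0\oplus\cV'$ and let $\cW'$ be the projection of $\cW$ to $(\cV')^r$. Then $\pi$ induces a linear surjection $\cW'\to\cV'$, and hence a lattice operator $F'$ on $\cV'$. For large $n$ the lattice $M_n$ lies in the open set $C\oplus\cV'$. Thus $M_n=C\oplus M_n'$, where the lattices $M_n'\subseteq\cV'$ decrease to $0$. Fix a linear section of the projection $\cW\to\cW'$. By continuity it maps $\cW'\cap(M_n')^r$ into $(C\oplus M_n')^r$ for large $n$. So $\cW\cap M_n^r$ projects onto $\cW'\cap(M_n')^r$, and $M_{n+1}'=F'(M_n')$ for large $n$. By induction there are $\ell$ and a dilation $t'$ of $\cV'$ with $M_{n+\ell}'=t'M_n'$ for large $n$. Then \eqref{eq:ray} holds with $t:=1\oplus t'$ and $\Lambda_*:=M_n$ for a large $n$.

We now return to the original $F$, with $\Lambda_*$, $\ell$ and $t$ as in \eqref{eq:ray}. Let $\mathcal L$ be the finite set of lattices between $p^c\Lambda_*$ and $p^{-c}\Lambda_*$, where $c$ is so large that $F^i(\Lambda)\in\mathcal L$ for $0\le i<\ell$. By \eqref{eq:ray}, the formula
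$$\Theta_k(M):=t^{-k-1}F^\ell(t^kM)$$
defines maps $\Theta_k:\mathcal L\to\mathcal L$.

We claim that $\Theta_k$ is independent of $k$ for large $k$. Let $F^\ell$ be given by $(r_1,\cW_1,\pi_1)$. A vector $v$ lies in $\Theta_k(M)$ if and only if some $w\in M^{r_1}$ satisfies $t^kw\in\cW_1$ and $\pi_1(t^kw)=t^{k+1}v$. Extend $\pi_1$ linearly to $\cV^{r_1}$ and fix a $\Z_p$-basis of $M^{r_1}$. The condition becomes the solvability over $\Z_p$ of a linear system whose coefficients are Laurent polynomials in $p^k$. By Lemma~\ref{lem:laurent} it is eventually independent of $k$. Only finitely many $M$, and finitely many representatives $v$ of $p^{-c}\Lambda_*/p^c\Lambda_*$, need to be tested. The claim follows.

For $0\le i<\ell$, the map $\Theta_k$ takes the $k$th term of the sequence $\{t^{-k}F^{i+\ell k}(\Lambda)\}_{k\ge0}$ to the next one. So these $\ell$ sequences in $\mathcal L$ are eventually periodic. If $\ell'$ is a common period, then $F^{n+\ell\ell'}(\Lambda)=t^{\ell'}F^n(\Lambda)$ for all large $n$.
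\end{proof}

\subsection{Level stabilizers as lattices}
Let $G\le\Gamma_p$ be self-similar, and denote Cartesian powers indexed by $X$ with an exponent $X$. Since $\psi(\St_G(n+1))=\psi(\St_G(1))\cap\St_G(n)^X$, we have, as in \cite[Section 3]{FA},
\begin{equation}
\label{eq:rn}
s_n=r_{n+1}-r_n,\quad\text{where }r_{n+1}:=\log_p|G^X:\psi(\St_G(1))\St_G(n)^X|.
\end{equation}
The sequence $\{r_n\}_{n\ge1}$ is non-decreasing.

We use the following facts from \cite[Chapters 3, 4 and 9]{DDMS}. A closed subgroup of a pro-$p$ group of finite rank has finite rank and contains an open uniform subgroup. A uniform group may be identified with a Lie algebra $\mathfrak g$, free of finite rank over $\Z_p$, on which the product is given by the Baker--Campbell--Hausdorff formula. This identification preserves Haar measure, and continuous homomorphisms of uniform groups become $\Z_p$-linear. A lattice $\Lambda\subseteq\mathfrak g$ with $[\Lambda,\Lambda]\subseteq p^2\Lambda$ is a uniform subgroup with Frattini quotient $\Lambda/p\Lambda$.

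\begin{proposition}
\label{prop:periodic}
Let $G\le\Gamma_p$ be closed and self-similar. Let $K$ be a closed normal branching subgroup such that $Q:=G/K$ is topologically finitely generated and virtually nilpotent. Then $\{s_n\}_{n\ge1}$ is eventually periodic.
\end{proposition}
\begin{proof}
Put $E:=\psi(\St_G(1))/K^X\le Q^X$ and $U_n:=\St_G(n)K/K$. The $U_n$ are open normal subgroups of $Q$ decreasing to $1$. As $X*K\le K$, the map $\psi^{-1}$ induces a continuous homomorphism $\pi:E\to Q$ with open image. By Dedekind's law, $E\cap U_n^X$ is the image of $\psi(\St_G(n+1))$ in $Q^X$. Hence
\begin{equation}
\label{eq:rec}
U_{n+1}=\pi(E\cap U_n^X)\quad\text{and}\quad r_{n+1}=\log_p|Q^X:EU_n^X|.
\end{equation}

The group $Q$ has finite rank, so it has an open uniform subgroup $\mathfrak g$ which is nilpotent, say of class at most $c$. Put $\cV:=\Q_p\otimes\mathfrak g$. We claim that $U_n$ is a lattice in $\cV$ as soon as $U_n\subseteq p^2c!\,\mathfrak g$. Let $\Lambda$ be the $\Z_p$-span of $U_n$. It is invariant under conjugation by every $g\in\mathfrak g$. Up to sign, $\operatorname{ad}g$ is the logarithm of this unipotent conjugation map, so it is a polynomial in that map with coefficients in $\frac1{c!}\Z$. Thus $c!\,[\mathfrak g,\Lambda]\subseteq\Lambda$, and $[\Lambda,\Lambda]\subseteq p^2\Lambda$. So $\Lambda$ is a uniform group. Its closed subgroup $U_n$ maps onto the Frattini quotient $\Lambda/p\Lambda$, and therefore $U_n=\Lambda$.

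Choose an open uniform subgroup $E_0$ of $E$ with $E_0\subseteq\mathfrak g^X$ and $\pi(E_0)\subseteq\mathfrak g$. Then $E_0$ is a lattice in a subspace $\cW\le\cV^X$, and $\pi|_{E_0}$ extends to a linear surjection $\cW\to\cV$. For large $n$ we have
$$E\cap U_n^X=E_0\cap U_n^X=\cW\cap U_n^X.$$
By \eqref{eq:rec}, the lattices $U_n$ eventually form an orbit of a lattice operator. Proposition~\ref{prop:lattice} provides $\ell$ and a dilation $t$ with $U_{n+\ell}=tU_n$ for large $n$.

Write a bar for images in $\cV^X/\cW$. For large $n$, and a constant $\kappa$ independent of $n$, we have
$$p^{r_{n+1}}=\frac{|Q^X:U_n^X|}{|E:E\cap U_n^X|}=\kappa\,\frac{|\mathfrak g^X:U_n^X|}{|\cW\cap\mathfrak g^X:\cW\cap U_n^X|}=\kappa\,\big|\overline{\mathfrak g^X}:\overline{U_n^X}\big|.$$
Fix a large $n$. In a basis of $\overline{\mathfrak g^X}$, the image of $U_{n+\ell k}^X=(t^kU_n)^X$ is spanned by the columns of a matrix of Laurent polynomials in $p^k$. The logarithm of its index is the least valuation of a maximal minor. By Lemma~\ref{lem:laurent}, the sequence $\{r_n\}_{n\ge1}$ is therefore eventually affine on each residue class modulo $\ell$. As it is non-decreasing, the $\ell$ slopes agree. So $r_{n+\ell}-r_n$ is eventually constant, and $s_{n+\ell}=s_n$ for large $n$.
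\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rational}]
We may assume that the dimension is positive. By parts (i) and (ii), Proposition~\ref{prop:periodic} applies and gives (iii). The $s_n$ are integers, so the dimension is rational by \eqref{eq:formula}.
\end{proof}

\section{Density of the remaining spectra}
\label{sec:dense}

We return to the construction of Section~\ref{sec:construction}, now with $m=p$ and $H=\langle\sigma\rangle$. This time the same layer is repeated along the ray $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $0<\gamma<1$. Take $l$ with $p^{1-l}\le\gamma$ and $T$ as in \eqref{eq:start}. Put $T_n:=X^{n-2l}*T$ for $n\ge2l$ and $T_n:=\psi_{1^{2l-n}}(T)$ for $n<2l$. Each $T_n$ is normalized by $V_0\dotsb V_{n-1}$ and contains $D_n^{l-1}$, and $\psi_x(T_{n+1})=T_n$ for all $x\in X$. So $\mathcal T:=\{T_n\}_{n\ge0}$ is admissible.

Fix $k>3l$ and put $B:=[T_k,K_k^l]$. By Lemma~\ref{lem:comm}(ii) we have $D_k^l\le B$. For $f\in T_k$ define
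$$b_f:=\prod_{i\ge0}(1^i22)*f,\quad\text{so that}\quad\psi(b_f)=(b_f,2*f,1,\dotsc,1).$$
These elements form a finite abelian group $\mathfrak B\le G_{\mathcal T}$ of directed automorphisms. Let
$$G^\circ:=\langle T_0,\dotsc,T_{k+1},\mathfrak B\rangle\quad\text{and}\quad G:=\overline{G^\circ}\le G_{\mathcal T}.$$
The given generating set is finite and closed under sections, so $G^\circ$ is self-similar and generated by a finite automaton.

We show by induction that $X^{n-k}*B\le G^\circ$ for all $n\ge k+2$. The choice of generators and the induction hypothesis give $D_i^l\le G^\circ$ for all $i<n$. So $u*K_k^l\le G^\circ$ for $u:=1^{n-k-2}22$. As $[b_f,u*g]=u*[f,g]$, we get $u*B\le G^\circ$. Conjugating by the diagonal subgroups completes the step. By Lemma~\ref{lem:comm}(i) and \eqref{eq:start},
$$\gamma-p^{-\lfloor k/(l+1)\rfloor}\le\delta(B)\le\hdim_{\Gamma_p}(G)\le\delta(T)\le\gamma+p^{-2l}.$$
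Taking first $l$ and then $k$ large brings the dimension arbitrarily close to $\gamma$. Since $G^\circ$ contains every $D_n^l$, the group $G$ is just infinite by Lemma~\ref{lem:ji}.

Next we check fractality. The group $\psi_1(\St_G(1))$ contains $\mathfrak B$ and $T_0,\dotsc,T_k$. Conjugating $\mathfrak B$ by $T_0$ shows that it contains $2*T_k$, and hence $T_{k+1}$. So $G$ is fractal. It follows that $\Sigma_n:=\psi_v(\St_G(n))$ is normal in $G$, independent of $v\in X^n$, and decreasing in $n$. We must show that $\Sigma:=\bigcap_n\Sigma_n$ contains the generators.

Let $1\ne d\in\Delta_l$. For $i\ge0$, the element
$$[b_f,1^i*d]=1^i*(b_f^{-1}b_f^d)$$
lies in $\St_G(i+k+2)$. Its section at $1^{i+l+2}$ is $b_f^{-1}$, because $b_f$ has trivial section at $1^lx1$ for $x\ne1$. As $i$ is arbitrary, $\Sigma$ contains the sections of the elements of $\mathfrak B$ at the levels $0,\dotsc,k-l$. So it contains $\mathfrak B$, the groups $T_{l+2},\dotsc,T_k$, and $2*T_k$. By normality it also contains $T_{k+1}$.

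For the remaining generators take $u\in X^{k-2l}$ and $f\in T$. Since $k-2l>l$, the element $d$ moves $u$, so $[u*f,d]\in B$ has section $f^{-1}$ at $u$. As $X^{n-k}*B\le\St_G(n)$ for all large $n$, we conclude that $\Sigma$ contains $T_0,\dotsc,T_{2l}$. Since $2l\ge l+1$, we have $\Sigma=G$, and $G$ is super strongly fractal.

The group $G$ has positive dimension, as it contains every $D_n^l$. By Theorem~\ref{thm:rational}(ii) it has a non-trivial closed normal branching subgroup, which is open because $G$ is just infinite. So $G$ is regular branch, and the density statement is proved.

The inclusion in (i) follows from Theorem~\ref{thm:rational} and Lemma~\ref{lem:ends}. For a regular branch group the sequence $\{r_n\}_{n\ge1}$ in \eqref{eq:rn} is bounded, so $s_n=0$ for large $n$. Thus \eqref{eq:formula} and Lemma~\ref{lem:ends} give the inclusion in (ii).
\end{proof}

\end{document}
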